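\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathcal F}
\newcommand{\calU}{\mathcal U}
\newcommand{\calB}{\mathcal B}
\newcommand{\calM}{\mathcal M}
\newcommand{\calE}{\mathcal E}
\newcommand{\sK}{\mathsf K}
\newcommand{\sO}{\mathsf O}
\newcommand{\sC}{\mathsf C}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\title[Uniqueness and non-uniqueness for nonlocal transport]{On uniqueness and non-uniqueness of entropy solutions for nonlocal transport equations with nonlinear mobility}
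\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Deterministic particle approximation; Entropy solutions; Non-uniqueness; Hyperbolic Keller--Segel model.}

\begin{document}

\begin{abstract}
We show that uniqueness of entropy solutions for nonlocal transport with saturating mobility and attractive Newtonian interaction holds only in one space dimension. On the line, we prove uniqueness and strong convergence of the deterministic particle approximation for all bounded compactly supported data, without any bound on the total variation and for a larger class of potentials. In every dimension $d\ge2$, we construct a bounded set of finite perimeter whose indicator function is the initial datum of a continuum of entropy solutions. The construction covers the hyperbolic Keller--Segel model, for which Perthame and Dalibard left uniqueness open.
\end{abstract}
\maketitle

\section{Introduction}

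This article concerns the Cauchy problem
\begin{equation}\label{eq:main}
\partial_t\rho+\dv\bigl(\vartheta(\rho)\,b_\rho\bigr)=0,\qquad b_\rho=-\nabla V-\nabla W*\rho,\qquad \rho_0=\bar\rho,
\end{equation}
in $(0,T)\times\R^d$, where the mobility $\vartheta(\rho)=\rho\beta(\rho)$ vanishes at vacuum and above a saturation density. Formally, \eqref{eq:main} is a gradient flow of
\[
\calF(\rho)=\int V\rho\,dx+\frac12\iint W(x-y)\rho(x)\rho(y)\,dx\,dy .
\]
Fagioli and Tse \cite[Theorem A]{FT} proved that a deterministic particle approximation converges to the unique entropy solution of \eqref{eq:main}, and that this solution satisfies an Energy-Dissipation balance. They assume that $d=1$, that $\bar\rho$ is a compactly supported $BV$ function, and that $W$ is regular or Newtonian. We determine the role of the first two hypotheses. The $BV$ assumption can be dropped. The restriction on the dimension cannot: for the Newtonian potential and $d\ge2$, uniqueness is false even for $BV$ data.

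\subsection{Background and methodology}
The usual uniqueness proof rests on an $L^1$ estimate containing the term $|D\rho|(\R^d)\,\|b_\rho-b_{\tilde\rho}\|_{L^\infty}$. To close it, one needs $\rho\in BV$ and a bounded kernel $\nabla W$. In one dimension we avoid this term. Cumulative distribution functions are stable in the uniform norm, and this norm also controls the velocity. For the particles, a dissipation estimate replaces the $BV$ bound.

In higher dimensions we use the fact that $\one_E$ is a stationary entropy solution whenever the velocity points into $E$ along its boundary. We build a set $E$ carrying a sequence of combs that shrink to a point. The teeth of each comb follow the velocity almost exactly, so a small transversal change of the velocity opens rarefactions along them. The mass released in this way increases the transversal velocity. An instability in one comb therefore grows and triggers the next larger comb. The combs accumulate at a stagnation point, which makes their perimeters summable. The triggering times are summable too, so a perturbation placed in an arbitrarily small comb reaches a fixed size in a bounded time. In the limit, this yields a second solution.

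\subsection{Notation, assumptions and definitions}
We write $a^\pm=\max\{\pm a,0\}$ and set $\sign 0=0$. The letters $C,c$ denote positive constants that may change from line to line, except that $c$ is the Kru\v zkov level in entropy inequalities.

\subsubsection*{Assumptions} In one dimension we assume the following.
\begin{itemize}[leftmargin=4em]
\item[(In)] $\bar\rho\in L^\infty(\R)$ is nonnegative and compactly supported, with mass $m>0$.
\item[(A-$\beta$)] $\beta$ is Lipschitz and nonincreasing on $[0,\infty)$, $\beta(0)>0$, and $\beta=0$ on $[M_\beta,\infty)$.
\item[(A-V)] $V'$ is locally Lipschitz and $|V'(x)|\le C(1+|x|)$.
\item[(A-W)] $W$ is even, $W\in W^{2,1}(0,L)$ for every $L>0$, and $|W'(x)|\le C(1+|x|)$.
\end{itemize}
Condition (A-W) includes the regular, Newtonian and mild potentials of \cite{FT}, as well as $\pm|x|^p$ for $1\le p\le2$. It allows us to write
\begin{equation}\label{eq:split}
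W'=\tfrac w2\sign+\kappa,\qquad w\in\R,\quad \kappa\in W^{1,1}_{loc}(\R)\text{ odd}.
\end{equation}
We put $M=\max\{\|\bar\rho\|_{L^\infty},M_\beta\}$.

For $d\ge2$, let $\Gamma$ be the fundamental solution of $-\Delta$. We consider kernels of the following form.
\begin{itemize}[leftmargin=4em]
\item[(A-G)] $G=\Gamma+H$, where $H\in C^\infty(\R^d\setminus\{0\})$ is even in each variable and
$|D^jH(x)|\le c_H|x|^{3-d-j}$ for $0<|x|\le1$ and $1\le j\le4$.
\end{itemize}
Examples are $\Gamma$ itself and the fundamental solution of $1-\Delta$.

\subsubsection*{Definitions}
\begin{defi}\label{def:entropy}
A bounded function $\rho\ge0$ with bounded support in $[0,T]\times\R^d$ is an \emph{entropy solution} of \eqref{eq:main} if, with $b=b_\rho$,
\begin{equation}\label{eq:EI}\tag{EI}
\int|\bar\rho-c|\varphi(0,\cdot)+\iint|\rho-c|\,\partial_t\varphi+\sign(\rho-c)\bigl[(\vartheta(\rho)-\vartheta(c))\,b\cdot\nabla\varphi-\vartheta(c)\,\varphi\dv b\bigr]\ge0
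\end{equation}
for all $c\ge0$ and all $0\le\varphi\in C_c^\infty([0,T)\times\R^d)$.
\end{defi}
Taking $c=0$ and $c$ large shows that entropy solutions are weak solutions. We always use their weakly-$*$ continuous representative. On an open set where $\rho=0$, \eqref{eq:EI} is an identity for any field $b$. Hence $b$ may be modified away from the support of $\rho$.

\begin{defi}[\cite{FT}]
A weakly-$*$ continuous solution $(\rho,j)$ of $\partial_t\rho+\dv j=0$, with bounded support and $\rho_0=\bar\rho$, is a \emph{gradient flow solution} if $\frac d{dt}\calF(\rho_t)=-\int b_\rho\cdot j_t$ for a.e.\ $t$, and
\begin{equation}\label{eq:EDB}\tag{EDB}
\frac12\int_s^t\!\!\int\frac{|j|^2}{\vartheta(\rho)}+\vartheta(\rho)|b_\rho|^2=\calF(\rho_s)-\calF(\rho_t)\qquad\text{for }0\le s<t\le T.
\end{equation}
\end{defi}

\subsection{Connections to earlier work}
The particle method for \eqref{eq:main} originates in \cite{DFR19}. Radici and Stra \cite{RS} proved its convergence to the entropy solution when $W''$ is locally of class $W^{1,1}$ on each closed half-line. They also allow time-dependent potentials and non-saturating mobilities, which we do not treat. The rate $N^{-1/2}$ is due to Marconi, Radici and Stra \cite{MRS}. In any dimension, Chodron de Courcel \cite{CdC} proved well-posedness for $\nabla W\in L^\infty\cap BV$; see also Perugini and Radici \cite{PR}. All these uniqueness and convergence theorems require $\bar\rho\in BV$. Rougher data are treated in \cite{DFR24} for one particular nonlocal flux.

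For $d\ge2$ the Newtonian kernel is outside the scope of \cite{CdC}. Perthame and Dalibard \cite{PD} constructed entropy solutions of the hyperbolic Keller--Segel model
\begin{equation}\label{eq:KS}
\partial_t\rho+\dv\bigl(\rho(1-\rho)\nabla S\bigr)=0,\qquad -\Delta S+S=\rho,
\end{equation}
on bounded domains and tori, and listed uniqueness among the open questions. For a related repulsive model, weak--strong uniqueness is proved in \cite{CE}.

We borrow several tools. Measure-valued solutions are due to DiPerna \cite{DP}, and weak $BV$ estimates are classical for finite volume schemes \cite{EGH}. Cumulative distributions are used for related equations in \cite{BBL,CGV}. The treatment of the part of $\dv b$ that is local in $\rho$ follows \cite{PD,BJ}. Large families of stationary sets appear in \cite{PR}, and our logarithmic stagnation point is of the type introduced by Bahouri and Chemin \cite{BC}. Deducing non-uniqueness from instability is a known strategy in fluid mechanics \cite{JS,Vi}, although the instability used here is different.

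\subsection{Main results}
The particle system and its piecewise constant density $\hat\rho^h$ are recalled in Section~\ref{sec:DPA}.

\begin{mainthm}\label{thm:A}
Let $d=1$ and $T>0$, and assume (In), (A-$\beta$), (A-V) and (A-W).
\begin{enumerate}[label=(\roman*)]
\item Problem \eqref{eq:main} has exactly one entropy solution $\rho$, and $\rho\le M$.
\item $\hat\rho^h\to\rho$ in $L^1((0,T)\times\R)$ as $h\to0$.
\item The pair $(\rho,\vartheta(\rho)b_\rho)$ is a gradient flow solution.
\item If two entropy solutions have equal mass and are supported in $[-L,L]$, their cumulative distributions satisfy
$\|\sC_t-\tilde\sC_t\|_{L^\infty}\le e^{Ct}\|\sC_0-\tilde\sC_0\|_{L^\infty}$, where $C=C(\vartheta,W,L)$.
\end{enumerate}
\end{mainthm}

This contains Theorems A and B of \cite{FT}, without the $BV$ assumption and without the lower bound on $\bar\rho$ required in the latter.

\begin{mainthm}\label{thm:B}
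Let $d\ge2$, $\vartheta(\rho)=\rho(1-\rho)^+$, $V=0$ and $W=-G$, where $G$ satisfies (A-G). There is a bounded set $E\subset\R^d$ of finite perimeter with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\one_E$ is a stationary entropy solution of \eqref{eq:main}.
\item For every $T>0$ there is a continuum of distinct entropy solutions $\rho\in C([0,T];L^1(\R^d))$ with $0\le\rho\le1$ and $\rho_0=\one_E$. Each is also a gradient flow solution.
\end{enumerate}
The set $E$ can be chosen so that all these solutions are supported in a prescribed ball around the origin.
\end{mainthm}

Near the origin, the Green function of $1-\Delta$ on a rectangular torus coincides with a kernel satisfying (A-G). Theorem~\ref{thm:B} therefore disproves uniqueness for \eqref{eq:KS} both in $\R^d$ and on the torus, for every $d\ge2$. It also shows that the theorem of \cite{CdC} for $BV$ data does not extend to the Newtonian kernel in the class of Definition~\ref{def:entropy}. We do not decide whether the non-stationary solutions remain in $BV$, nor what happens for smooth data or for repulsive Newtonian interaction in $d\ge2$.

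Theorem~\ref{thm:A} is proved in Section~\ref{sec:proofA} and Theorem~\ref{thm:B} in Section~\ref{sec:proofB}.

\section{Deterministic particle approximation (DPA)}\label{sec:DPA}
In Sections~\ref{sec:DPA} and \ref{sec:conv} we work under the assumptions of Theorem~\ref{thm:A}. Let $h=m/N$. Choose initial positions $x_0<\dots<x_N$ such that $[x_0,x_N]$ is the convex hull of the support of $\bar\rho$ and each $K_i=(x_i,x_{i+1})$ carries mass $h$. The scheme of \cite{FT} reads
\begin{equation}\label{eq:DPA}\tag{DPA}
\dot x_i=\beta_i\,b_i^+-\beta_{i-1}\,b_i^-,\qquad b_i=-V'(x_i)-h\sum_{j\ne i}W'(x_i-x_j),\qquad 0\le i\le N.
\end{equation}
Here $\beta_i=\beta(\rho_i)$, $\rho_i=h/|K_i|$ for $0\le i<N$, and $\rho_{-1}=\rho_N=0$. Set
\[
\hat\rho^h=\sum_{i=0}^{N-1}\rho_i\one_{K_i},\qquad \mu^h=h\sum_{i=0}^N\delta_{x_i},\qquad b^h=-V'-\tfrac w2\sign*\hat\rho^h-\kappa*\mu^h .
\]
By \eqref{eq:split},
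\begin{equation}\label{eq:bh}
b^h(x_i)=b_i,\qquad \partial_xb^h=g^h-w\hat\rho^h,\qquad g^h:=-V''-\kappa'*\mu^h.
\end{equation}

\subsection{A priori estimates}
\begin{lemma}\label{lem:apriori}
System \eqref{eq:DPA} has a solution on $[0,T]$. Every solution satisfies
\begin{equation}\label{eq:apriori}
\rho_i\le M,\qquad |x_i|+|b_i|+\int_{x_0}^{x_N}|\partial_xb^h|\le C,
\end{equation}
with $C$ independent of $h$. Moreover, $\hat\rho^h_0\to\bar\rho$ in $L^1(\R)$.
\end{lemma}
\begin{proof}
The right-hand side is continuous on strictly ordered configurations, so Peano's theorem applies. If $\rho_i>M$, then $\beta_i=0$ and
$\frac d{dt}|K_i|=\beta_{i+1}b_{i+1}^++\beta_{i-1}b_i^-\ge0$. Hence $\rho_i\le M$. Since $|b_i|\le C(1+\max_j|x_j|)$, Gr\"onwall's inequality bounds the positions and gives global existence. The bound on $\partial_xb^h$ follows from \eqref{eq:bh}.

The function $\hat\rho_0^h$ consists of the cell averages of $\bar\rho$. At most $Ch^{-1/2}$ cells are longer than $h^{1/2}$, and they carry mass at most $Ch^{1/2}$. On the other cells, averaging converges in $L^1$: this is clear for continuous functions, and averaging is an $L^1$ contraction.
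\end{proof}

\begin{lemma}\label{lem:weakBV}
We have $h\int_0^T\sum_{i=0}^N|b_i|\,|\beta_i-\beta_{i-1}|\,dt\le Ch^{1/2}$.
\end{lemma}
\begin{proof}
Let $e(t)=h\sum_{i=0}^{N-1}\int_{1/M}^{1/\rho_i}\beta(1/y)\,dy$, so that $0\le e\le\beta(0)(x_N-x_0)$. Write
$\dot x_i=\frac12(\beta_i+\beta_{i-1})b_i+\frac12(\beta_i-\beta_{i-1})|b_i|$. Summation by parts gives
\[
\dot e=\sum_{i=0}^{N-1}\beta_i(\dot x_{i+1}-\dot x_i)
=\beta(0)(\dot x_N-\dot x_0)-\frac12\sum_{i=0}^Nb_i(\beta_i^2-\beta_{i-1}^2)-\frac12\sum_{i=0}^N|b_i|(\beta_i-\beta_{i-1})^2 .
\]
The first sum on the right is bounded, by another summation by parts and \eqref{eq:apriori}. Thus $\int_0^T\sum_i|b_i|(\beta_i-\beta_{i-1})^2\le C$, and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\subsection{An approximate entropy inequality}
\begin{lemma}\label{lem:approx}
With $(\hat\rho^h,\hat\rho_0^h,b^h)$ in place of $(\rho,\bar\rho,b)$, the left-hand side of \eqref{eq:EI} is at least $-Ch^{1/2}\|\partial_x\varphi\|_{L^\infty}$.
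\end{lemma}
\begin{proof}
Let $s_i=\sign(\rho_i-c)$. Differentiating the piecewise constant function $\hat\rho^h$ gives
\begin{multline*}
\partial_t|\hat\rho^h-c|+\partial_x\bigl[|\vartheta|_c\,b^h\bigr]+\sign(\hat\rho^h-c)\vartheta(c)\,\partial_xb^h\\
=\sum_{i=0}^{N-1}s_i\pi_i+c\sum_{i=0}^N(s_i-s_{i-1})\bigl(\dot x_i-\beta(c)b_i\bigr)\delta_{x_i},
\end{multline*}
where $|\vartheta|_c:=\sign(\hat\rho^h-c)(\vartheta(\hat\rho^h)-\vartheta(c))$ and
\[
\pi_i=\bigl(\dot\rho_i+\vartheta(\rho_i)\partial_xb^h\bigr)\one_{K_i}+\rho_i(\beta_ib_i-\dot x_i)\delta_{x_i}-\rho_i(\beta_ib_{i+1}-\dot x_{i+1})\delta_{x_{i+1}}.
\]
We have $\dot x_i-\beta(c)b_i=(\beta_i-\beta(c))b_i^+-(\beta_{i-1}-\beta(c))b_i^-$ and $s_i(\beta_i-\beta(c))=-|\beta_i-\beta(c)|$. Hence every term of the second sum is nonpositive.

Each $\pi_i$ has total mass zero, because $\dot\rho_i|K_i|=-\rho_i(\dot x_{i+1}-\dot x_i)$. Furthermore,
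\[
\beta_ib_i-\dot x_i=(\beta_{i-1}-\beta_i)b_i^-,\qquad \beta_ib_{i+1}-\dot x_{i+1}=(\beta_i-\beta_{i+1})b_{i+1}^+ .
\]
These identities and $\rho_i|K_i|=h$ yield
\[
|\langle\pi_i,\varphi\rangle|\le Ch\|\partial_x\varphi\|_{L^\infty}\Bigl(\int_{K_i}|\partial_xb^h|+|b_i||\beta_i-\beta_{i-1}|+|b_{i+1}||\beta_{i+1}-\beta_i|\Bigr).
\]
Sum over $i$, integrate in time, and apply Lemmas~\ref{lem:apriori} and \ref{lem:weakBV}.
\end{proof}

\section{Convergence to gradient flow and entropy solutions}\label{sec:conv}

\subsection{Measure-valued solutions}
Fix $w\in\R$, a locally bounded function $g$, and a continuous field $b$ that is locally Lipschitz in $x$, uniformly in $t$. A family $\nu_{t,x}$ of probability measures on a fixed bounded interval of $[0,\infty)$ is a \emph{measure-valued solution} if
\begin{equation}\label{eq:mv}
\int|\bar\rho-c|\varphi(0,\cdot)+\iint\bigl\langle\nu,|\lambda-c|\partial_t\varphi+Q(\lambda,c)\,b\,\partial_x\varphi-\sign(\lambda-c)\vartheta(c)(g-w\lambda)\varphi\bigr\rangle\ge0
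\end{equation}
for all $c$ and $\varphi$ as in \eqref{eq:EI}. Here $Q(\lambda,c)=\sign(\lambda-c)(\vartheta(\lambda)-\vartheta(c))$.

When $\nu$ is the Young measure of an approximating sequence, it suffices to verify \eqref{eq:mv} outside the countable set of levels $c$ at which $\nu_{t,x}$ has an atom on a set of positive measure. The other levels follow by averaging the limits from the left and from the right, or by the right limit if $c=0$.

\begin{lemma}\label{lem:mv}
Two measure-valued solutions $\nu,\tilde\nu$ with the same $\bar\rho,b,g,w$ coincide and are Dirac masses.
\end{lemma}
\begin{proof}
We follow \cite{Kr,DP}. Use the test function $\varphi(t,x)\eta_\delta(t-s)\eta_\eps(x-y)$, where $\eta$ is a standard mollifier and $\varphi$ is compactly supported in $(0,T)\times\R$. Integrate \eqref{eq:mv} for $\nu$ against $\tilde\nu_{s,y}(dc)\,ds\,dy$, do the same with the roles exchanged, and add. Apart from the derivatives of $\varphi$, two terms remain. The first is
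\[
Q(\lambda,\tilde\lambda)\,\bigl(b(t,x)-b(s,y)\bigr)\,\varphi\,\eta_\delta\,\eta_\eps' .
\]
The second is $\varphi\eta_\delta\eta_\eps$ times a quantity of modulus at most
\[
\bigl|\vartheta(\tilde\lambda)(g(t,x)-w\lambda)-\vartheta(\lambda)(g(s,y)-w\tilde\lambda)\bigr|\le C|\lambda-\tilde\lambda|+C|g(t,x)-g(s,y)| .
\]
Let $\delta\to0$ and then $\eps\to0$. We use $|Q|\le C|\lambda-\tilde\lambda|$, the bound $\int|z\eta_\eps'(z)|\,dz\le C$, and continuity of translations in $L^1_{loc}$. For $U=\langle\nu\otimes\tilde\nu,|\lambda-\tilde\lambda|\rangle$ and $\bar Q=\langle\nu\otimes\tilde\nu,Q\rangle$ we obtain, locally,
\[
\partial_tU+\partial_x(b\bar Q)\le CU,\qquad |\bar Q|\le CU .
\]
Inequality \eqref{eq:mv} also gives
$\operatorname{ess\,lim\,sup}_{t\downarrow0}\int\langle\nu_{t,x},|\lambda-c|\rangle\varphi\le\int|\bar\rho-c|\varphi$ for all $c$ and all $\varphi=\varphi(x)\ge0$. A partition of unity then shows that $\langle\nu_{t,\cdot},|\lambda-\bar\rho|\rangle\to0$ in $L^1_{loc}$ as $t\downarrow0$, outside a null set of times. The same holds for $\tilde\nu$. Gr\"onwall's inequality on backward cones gives $U=0$, provided $b$ is bounded. This last condition can be assumed in both applications below, by modifying $b$ and $g$ outside a bounded set containing the supports.
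\end{proof}

\subsection{Chain rule}
\begin{lemma}\label{lem:chain}
In the setting of either main theorem, every bounded weak solution with bounded support is a gradient flow solution, with $j=\vartheta(\rho)b_\rho$.
\end{lemma}
\begin{proof}
Mollify $V$ and $W$ in the energy. The continuity equation gives
\[
\calF_n(\rho_t)-\calF_n(\rho_s)=\int_s^t\!\!\int(\nabla V_n+\nabla W_n*\rho)\cdot j .
\]
Since $W\in W^{1,1}_{loc}$, $V\in C^1$ and $\rho$ is bounded with bounded support, we may pass to the limit. Thus $\calF(\rho_s)-\calF(\rho_t)=\int_s^t\int\vartheta(\rho)|b_\rho|^2$, which gives both the chain rule and \eqref{eq:EDB}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}
\emph{Existence.} By \eqref{eq:apriori}, the particles have uniformly bounded speeds. Along a subsequence, $\hat\rho^h_t$ and $\mu^h_t$ therefore converge weakly to the same $\rho_t\le M$, uniformly in $t$. Consequently $b^h\to b_\rho$ locally uniformly. Approximating $\kappa'$ in $L^1_{loc}$ by continuous functions, we also get $g^h\to g:=-V''-\kappa'*\rho$ in $L^1_{loc}$. The function $g$ is locally bounded and $\partial_xb_\rho=g-w\rho$.

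By \eqref{eq:bh} and Lemma~\ref{lem:approx}, any Young measure of $\hat\rho^h$ satisfies \eqref{eq:mv}. Lemma~\ref{lem:mv} shows that it is a Dirac mass. Hence the subsequence converges in $L^1$, and $\rho$ is an entropy solution.

\emph{Stability.} Let $\rho,\tilde\rho$ be as in (iv). Multiply their fields by a common cutoff that equals one near $[-L,L]$, and call the results $b,\tilde b$. Let $u^\epsilon$ solve the local problem
\[
\partial_tu+\partial_x(\vartheta(u)b)=\epsilon\,\partial_x^2u,\qquad u_0=\rho_0,
\]
with $\vartheta=0$ on $(-\infty,0)$, and define $\tilde u^\epsilon$ in the same way. These functions are nonnegative, are bounded uniformly in $\epsilon$, and conserve mass. They satisfy \eqref{eq:EI} for their given fields, up to an error $O(\epsilon)$. Lemma~\ref{lem:mv}, with $w=0$ and $g=\partial_xb$, gives $u^\epsilon\to\rho$ in $L^1_{loc}$, and hence in $L^1$ by conservation of mass. Likewise $\tilde u^\epsilon\to\tilde\rho$.

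The difference $z$ of the cumulative distributions of $u^\epsilon$ and $\tilde u^\epsilon$ solves
\[
\partial_tz+a\,\partial_xz-\epsilon\,\partial_x^2z=-\vartheta(\tilde u^\epsilon)(b-\tilde b)
\]
with a bounded coefficient $a$. By the maximum principle, in the limit $\epsilon\to0$,
\[
\|\sC_t-\tilde\sC_t\|_{L^\infty}\le\|\sC_0-\tilde\sC_0\|_{L^\infty}+\|\vartheta\|_{L^\infty}\int_0^t\|b-\tilde b\|_{L^\infty}\,ds .
\]
Since $\sC-\tilde\sC$ is supported in $[-L,L]$, we have $b_\rho-b_{\tilde\rho}=-(w\delta_0+\kappa')*(\sC-\tilde\sC)$. Thus $\|b-\tilde b\|_{L^\infty}\le C\|\sC-\tilde\sC\|_{L^\infty}$, and (iv) follows from Gr\"onwall's inequality.

This proves (i). Uniqueness gives convergence of the whole sequence in (ii), and Lemma~\ref{lem:chain} gives (iii).\qed

\begin{remark}
Gradient flow solutions are not unique even for $d=1$, as conjectured in \cite{FT}. Take $V=0$, $W=-|x|$ and $\bar\rho=M_\beta\one_{[0,1]}$. Then $\bar\rho$ is a stationary weak solution, hence a gradient flow solution by Lemma~\ref{lem:chain}. It violates \eqref{eq:EI} at $x=1$, where $b_{\bar\rho}>0$, so it differs from the solution in Theorem~\ref{thm:A}. Non-entropic stationary states were already exhibited in \cite{DFR19}.
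\end{remark}

\section{A stationary state in higher dimensions}\label{sec:stationary}
From now on we work in the setting of Theorem~\ref{thm:B}. We denote densities by $u\in[0,1]$ and put $f(u)=u(1-u)$.

\subsection{Normalisation and geometry}
The substitution $\rho(t,x)=u(t,x/\varrho)$ replaces $H$ by $\varrho^{d-2}H(\varrho\,\cdot)$, and so replaces $c_H$ by $\varrho c_H$. We may thus assume that the bounds in (A-G) hold on $B_{4\sqrt d}$, with $c_H$ as small as we wish. Our solutions will be supported in $[-1,1]^d$. We may therefore multiply $G$ by a radial cutoff equal to one on $B_{4\sqrt d}$, and redefine $H=G-\Gamma$. Then $\Delta H\in L^1$.

For $0\le u\le1$ supported in $[-1,1]^d$, the field $b=\nabla G*u$ satisfies
\begin{equation}\label{eq:loglip}
\dv b=-u+\Delta H*u,\qquad |b(x)-b(y)|\le C|x-y|\log\bigl(e+|x-y|^{-1}\bigr).
\end{equation}
The function $\Delta H*u$ is bounded and has the same modulus of continuity.

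Write $\bar x=(x_1,x_2)$, $x'=(x_2,\dots,x_d)$, $x''=(x_3,\dots,x_d)$ and $s(x)=x_2-x_1$. A function is \emph{symmetric} if it is invariant under $\bar x\mapsto-\bar x$ and under $x''\mapsto-x''$. For $\ell\in(0,1)$ define the reference region
\[
\Omega=\{X:0<s(X)<\ell\,\omega(X')\},\qquad \omega(X')=\min\{1,(2-|X'|)^+\}.
\]
The following lemma fixes $\ell$. Its proof is in Appendix~\ref{app:test}.

\begin{lemma}\label{lem:test}
There are $\ell\in(0,1)$ and a nonzero function $0\le a\in C^{1,1}(\R^d)$, vanishing outside $\Omega$, such that $\psi=\Gamma*a$ satisfies
\[
2\partial_1\partial_2\psi+\frac{\ell^2}{36}\,\partial_1^2a\ge c>0\qquad\text{in }\Omega .
\]
\end{lemma}

For $k\ge k_0$, where $k_0$ will be large, set
\begin{equation}\label{eq:scales}
R_k=2^{-k},\quad r_k=R_k^2,\quad \eps_k=k^{-2}R_k^3,\quad \sigma_k=R_k^{10d},\quad z_k=R_k(1,1,0,\dots,0).
\end{equation}
Let $\Omega_k=z_k+r_k\Omega$ and $U_k=B(z_k,5r_k)\supset\overline\Omega_k$. Constants are independent of $k_0$. The symbol $o(1)$ denotes a quantity that tends to zero as $k_0\to\infty$, uniformly in all other parameters.

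Define
\[
\sK^+=\{0<x_2<x_1<1,\ |x_j|<1\text{ for }j\ge3\},\qquad \sK=\sK^+\cup(-\sK^+),\qquad \sO=\sK\cup\bigcup_{k\ge k_0}\pm\Omega_k .
\]
Both $\sK$ and $\sO$ have finite perimeter. Up to null sets, $\sK=\{P_\sK<0\}$ and $\sO=\{P_\sO<0\}$. Here $P_\sK(x)=\min\{P(x),P(-x)\}$ with
\[
P=\max\{-x_2,\ s,\ x_1-1,\ |x_3|-1,\dots,|x_d|-1\},
\]
and $P_\sO$ is obtained by replacing $s$ with $s-\sum_k\ell r_k\,\omega((x'-z_k')/r_k)$. Finally, let
\[
\calU=\{u\text{ symmetric}:\one_\sK\le u\le\one_\sO\},\qquad \calB=\{\nabla G*u:u\in\calU\}.
\]
The set $\calB$ is convex, and compact in the uniform norm.

\begin{lemma}\label{lem:field}
Let $c_H$ be small and $k_0$ large. There is $a_0>0$ such that the following holds for all $b\in\calB$, with $v_k=2a_0R_k\log(1/R_k)\asymp kR_k$.
\begin{enumerate}[label=(\roman*)]
\item $b=v_ke_1+O(R_k)=v_k(e_1+o(1))$ on $B(z_k,50r_k)$.
\item The field $b$ points strictly inward across every face of $\sK$ and $\sO$, away from $\{\bar x=0\}$. More precisely, for $P\in\{P_\sK,P_\sO\}$ and $\eta>0$, there is $\eta_0>0$ independent of $b$ such that $b\cdot\nabla P<0$ a.e.\ on $\{|P|<\eta_0,\ |\bar x|>\eta\}$.
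\end{enumerate}
\end{lemma}
\begin{proof}
Let $b^*=\nabla\Gamma*\one_\sK$ and $b=\nabla G*u$. The part $b^{(i)}$ of $b$ generated by $u\one_{\pm\Omega_i}$ is bounded by $Cr_i$. Its gradient is bounded by $C(r_i/R_i)^d$ on $\{|\bar x|\le R_i/2\}$. By symmetry, $b^{(i)}(0)=0$ and the first two components of $b^{(i)}$ vanish on $\{\bar x=0\}$. Hence $|b^{(i)}|\le CR_i|x|$ and $|\overline{b^{(i)}}|\le CR_i|\bar x|$. The field $\nabla H*\one_\sK$ has the same symmetries and Lipschitz constant $Cc_H$ on $B_{2\sqrt d}$. On this ball, therefore,
\begin{equation}\label{eq:pert}
|b-b^*|\le C(c_H+R_{k_0})|x|,\qquad |\overline{b-b^*}|\le C(c_H+R_{k_0})|\bar x| .
\end{equation}

(i) We have $b^*(0)=0$, and $\sK\cap B_1$ is a piece of a cone. Splitting the integral at $|y|=2|x|$ gives
\[
b^*(x)=\log(1/|x|)\,Ax+O(|x|),\qquad A=\frac1{|S^{d-1}|}\int_{\sK\cap S^{d-1}}(d\,y\otimes y-I)\,dy .
\]
On the sphere, $|\bar y|^2$ has mean $2/d$ and is independent of the polar angle of $\bar y$. Since $\int_0^{\pi/4}\cos2\theta=\int_0^{\pi/4}\sin2\theta=\frac12$, we get $A_{11}=A_{12}=A_{21}=-A_{22}=:a_0>0$, and all other entries vanish. Thus $Az_k=2a_0R_ke_1$, and (i) follows from \eqref{eq:pert}.

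(ii) On the faces $|x_j|=1$, with $j\ne2$, the whole set $\sK$ lies on one side of the face. So $b^*\cdot\nu\le-c$ there, where $\nu$ is the outer normal. Now let $x$ lie on one of the faces $x_2=0$ or $x_1=x_2$ of $\sK^+$. With $y^*=(-\bar y,y'')$,
\[
b^*(x)\cdot\nu=\frac1{|S^{d-1}|}\int_{\sK^+}(\nu\cdot y)\bigl(|x-y|^{-d}-|x-y^*|^{-d}\bigr)\,dy\le-c|\bar x| .
\]
Indeed, $\nu\cdot y<0$ on $\sK^+$, and $|x-y^*|^2-|x-y|^2=4\bar x\cdot\bar y\ge2\sqrt2\,|\bar x||\bar y|$. By \eqref{eq:pert}, both inequalities persist for $b$. In $U_k$, part (i) gives $b\cdot\nabla P_\sO=-v_k(1+o(1))$. Symmetry, compactness and the equicontinuity of $\calB$ complete the proof.
\end{proof}

\subsection{Construction of the combs}
Given $b\in\calB$, let $\tilde b_k$ be its radial mollification at scale $\sigma_k^2$. By \eqref{eq:loglip},
\begin{equation}\label{eq:moll}
|b-\tilde b_k|\le Ck\sigma_k^2,\qquad |D\tilde b_k|\le Ck .
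\end{equation}
For $x\in U_k$, let $L_k(x)$ be the second coordinate of the point where the integral curve of $\tilde b_k$ through $x$ meets $\{s=0\}$. Parametrised by $s$, these curves solve $dx'/ds=\tilde b_k'/(\tilde b_k\cdot\nabla s)$. The right-hand side is $o(1)$ and has Lipschitz constant at most $Ck/v_k\le C/R_k$, while $|s|\le Cr_k$. Hence $L_k$ is smooth, even in $x''$, and
\begin{equation}\label{eq:L}
\tilde b_k\cdot\nabla L_k=0,\qquad \nabla L_k=p_k+O(R_k)\quad\text{for a constant vector }p_k=e_2+o(1).
\end{equation}
Define
\[
T_k=\{x\in U_k:\dist(L_k,\eps_k\Z)+\sigma_ks<\eps_k/4\},\qquad E(b)=\sK\cup\bigcup_{k\ge k_0}\pm(T_k\cap\Omega_k).
\]
The boundary of $T_k$ in $U_k$ consists of $O(r_k/\eps_k)$ smooth graphs. Their outer normals $\nu$ are positive multiples of $\pm\nabla L_k+\sigma_k\nabla s$. By \eqref{eq:moll} and Lemma~\ref{lem:field}(i),
\begin{equation}\label{eq:neutral}
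-C\sigma_k\le b\cdot\nu<0\qquad\text{on }\partial T_k\cap U_k .
\end{equation}

\begin{prop}\label{prop:E}
There is $b_0\in\calB$ such that $E=E(b_0)$ satisfies $b_0=\nabla G*\one_E$. The set $E$ has finite perimeter, and $\one_E$ is a stationary entropy solution.
\end{prop}
\begin{proof}
If $b_n\to b$ in $\calB$, the corresponding functions $L_k$ converge uniformly for each $k$. Hence $\one_{E(b_n)}\to\one_{E(b)}$ in $L^1$. The map $b\mapsto\nabla G*\one_{E(b)}$ thus sends $\calB$ continuously into itself, and Schauder's theorem gives a fixed point. The perimeter of $E$ is at most
\[
C+C\sum_kr_k^d/\eps_k=C+C\sum_kk^2R_k^{2d-3}<\infty .
\]
For $\rho=\one_E$, \eqref{eq:EI} reduces to
\[
\int_E\dv(\varphi b_0)=\int_{\partial^*E}\varphi\,b_0\cdot\nu_E\le0\qquad\text{for }\varphi\ge0 .
\]
The Gauss--Green formula holds here by mollification of $b_0$. Since $E=\sK\cup(\sO\cap\bigcup\pm T_k)$, almost every point of $\partial^*E$ lies on the boundary of $\sK$, $\sO$ or some $\pm T_k$, with the same outer normal. The inequality therefore follows from Lemma~\ref{lem:field}(ii) and \eqref{eq:neutral}.
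\end{proof}

From now on, $\tilde b_k$, $L_k$, $p_k$ and $T_k$ refer to $b_0$. We also need solutions that start near $\one_E$. They are constructed in Appendix~\ref{app:exist}.

\begin{prop}\label{prop:exist}
There is $T_0>0$, independent of $k_0$, such that every $u_0\in\calU\cap BV$ is the initial datum of an entropy solution $u\in C([0,T_0];L^1)$ with $u(t)\in\calU$ for all $t$. For data in a bounded subset of $BV$, these solutions form a precompact subset of $C([0,T_0];L^1)$.
\end{prop}

\section{Instability and non-uniqueness}\label{sec:instability}

\subsection{The perturbation}
Fix $N>k_0$. We move a small ball from a tooth of the $N$-th comb to a gap further downstream. By \eqref{eq:L}, we can choose points $y$ and $y+\tau$ in $\{x''=0\}$ such that
\[
y=z_N-\tfrac{\ell r_N}2e_1+O(\eps_N),\quad \tau=\tfrac{\ell r_N}4e_1+O(\eps_N),\quad L_N(y)\in\eps_N\Z,\quad L_N(y+\tau)\in\eps_N(\Z+\tfrac12).
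\]
For $B=B(y,\eps_N/10)$, we have $B\subset T_N\cap\Omega_N$ and $B+\tau\subset\Omega_N\setminus T_N$. Put
\[
u_0^N=\one_E-\one_{B\cup(-B)}+\one_{(B+\tau)\cup(-B-\tau)}\in\calU .
\]
Then $u_0^N-\one_E=-\dv J_0$, where $J_0$ is odd, is supported in $\pm\Omega_N$, and equals $\tau\int_0^1\one_{B+\theta\tau}\,d\theta$ in $\Omega_N$.

Let $u=u^N$ be the solution given by Proposition~\ref{prop:exist}, and let $b=\nabla G*u$. Define
\[
\delta u=u-\one_E,\qquad \delta b=b-b_0,\qquad J=J_0+\int_0^tf(u)\,b,\qquad q=|J_0|+\int_0^tf(u)\,|b| .
\]
The field $J$ is odd and vanishes outside $\bigcup_i\pm\Omega_i$. By Lemma~\ref{lem:field}(i) and the weak formulation,
\begin{equation}\label{eq:J}
J=q\,(e_1+o(1))\ \text{ in each }\Omega_i,\qquad \int\delta u\,F=\int J\cdot\nabla F\quad\text{for Lipschitz }F .
\end{equation}
We measure the accumulated flux, as seen from the $k$-th comb, by
\[
Z_k(t)=\frac1{r_k}\sum_{i\ge k_0}\varpi_{ki}\int_{\Omega_i}q(t,x)\,dx,\qquad
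\varpi_{ki}=\begin{cases}r_k^{-d},&i=k,\\[2pt] \dfrac{\min\{R_i,R_k\}}{\max\{R_i,R_k\}^{d+1}},&i\ne k.\end{cases}
\]
Each $Z_k$ is nondecreasing in time. Comparing the weights gives
\begin{equation}\label{eq:Zcompare}
\int_{\Omega_k}q\le r_k^{d+1}Z_k,\qquad Z_k\ge cR_k^d\,Z_{k+1}.
\end{equation}

\subsection{Estimates for the velocity}
In this subsection and the next, we fix $k_0\le k<N$ and drop the index $k$ from $R,r,\eps,\sigma,v,p,L,\tilde b$ and $Z$. Let $X=(x-z_k)/r$ and $\phi(x)=a(X)$. Define
\[
I(t)=-r^{-d-1}\int\phi\;p\cdot\delta b\,dx,\qquad \Lambda(t)=r^{-d-1}\int_{\Omega_k}q\;\partial_1^2a(X)\,dx .
\]
Thus $I$ is an average of the transversal velocity. The next lemma shows that $Z$ controls the change in velocity and, conversely, that $I$ and $\Lambda$ together control $Z$.

\begin{lemma}\label{lem:velocity}
At every time in $[0,T_0]$, the following hold.
\begin{enumerate}[label=(\roman*)]
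\item If $Z\le R$, then $\|\delta b\|_{L^\infty(\Omega_k)}\le CrR^{1/(d+1)}$.
\item $\|\delta b\|_{L^1(\Omega_k)}\le Cr^{d+1}(kZ+\sigma)$ and $\|\Delta H*\delta u\|_{L^1(\Omega_k)}\le Cr^{d+1}(Z/R+\sigma)$.
\item $2I+\frac{\ell^2}{36}\Lambda\ge cZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathsf M(x,y)=D^2G(y-x)-D^2G(y+x)$, which is symmetric in $x$ and $y$. We claim that
\begin{equation}\label{eq:M}
|\mathsf M(x,y)|\le C\varpi_{ki},\qquad e_2\cdot\mathsf M(x,y)e_1\ge c\,\varpi_{ki}\qquad\text{for }x\in\Omega_k,\ y\in\Omega_i,\ i\ne k .
\end{equation}
By symmetry we may assume $i<k$, so that $R_k\le R_i/2$. Let $z=(1,1,0,\dots,0)$. Then $x=R_k(z+o(1))$ and $y=R_i(z+o(1))$. By (A-G) and the homogeneity of $D^2\Gamma$,
\[
\mathsf M=-\int_{-1}^1(x\cdot\nabla)D^2G(y+\theta x)\,d\theta=\bigl(d\,D^2\Gamma(z)+o(1)\bigr)\int_{-1}^1\frac{R_k\,d\theta}{(R_i+\theta R_k)^{d+1}} .
\]
Since $\partial_1\partial_2\Gamma(z)>0$, this proves \eqref{eq:M}.

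For $0<\alpha\le1$, split the kernel $\nabla G$ with a smooth cutoff at radius $\alpha r$. The near part contributes at most $C\alpha r$ to $\delta b$, because $|\delta u|\le1$. For the far part, use \eqref{eq:J} and pair $y$ with $-y$. By \eqref{eq:M},
\begin{equation}\label{eq:pointwise}
|\delta b(x)|\le C\alpha r+CrZ+C\int_{\Omega_k}\frac{q(y)\,dy}{(\alpha r+|x-y|)^d}\qquad\text{for }x\in\Omega_k .
\end{equation}
The choice $\alpha=R^{1/(d+1)}$ gives (i). Taking $\alpha=\sigma$ and integrating over $\Omega_k$ gives the first bound in (ii), since $\log(1/\sigma)\le Ck$.

The kernel $\Delta H$ obeys the same size and derivative bounds as $\nabla G$, but it is even. For $i>k$, pairing $y$ with $-y$ still gives the factor $C\varpi_{ki}$, by the bound on $D^4H$. For $i<k$ we use $R_i^{-d}\le\varpi_{ki}/R$ instead. So \eqref{eq:pointwise} holds for $\Delta H*\delta u$ with $rZ/R$ in place of $rZ$. This gives the second bound in (ii).

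For (iii), let $\Psi=G*\phi$. Then $-\int\phi\,p\cdot\delta b=\int\delta u\;p\cdot\nabla\Psi$. By \eqref{eq:J},
\[
I=r^{-d-1}\sum_i\int_{\Omega_i}p\cdot\bigl[D^2\Psi(y)-D^2\Psi(-y)\bigr]J(y)\,dy .
\]
For $i\ne k$, the bracket equals $\int\phi(x)\mathsf M(x,y)\,dx$. By \eqref{eq:M}, \eqref{eq:L} and \eqref{eq:J}, the corresponding term is at least $c\,r^{-1}\varpi_{ki}\int_{\Omega_i}q$. For $i=k$, the bracket equals $D^2\psi((y-z_k)/r)+O(r+R^d)$. The integrand is then $q\,(\partial_1\partial_2\psi+o(1))$, and Lemma~\ref{lem:test} gives (iii).
\end{proof}

\subsection{Amplification}
We first show that the central parts of the teeth and of the gaps remain unchanged while $Z$ is small.

\begin{lemma}\label{lem:cores}
Suppose that $t^*\le\min\{k^2R,T_0\}$ and $Z(t^*)\le R$. Then
\begin{equation}\label{eq:gamma}
\gamma:=\sup_{[0,t^*]\times\Omega_k}|b\cdot\nabla L|=o(1)\,\frac{\eps}{k^2R}.
\end{equation}
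For $t\le t^*$, we have $u=1$ on $\Omega_k\cap\{\dist(L/\eps,\Z)\le\frac18\}$ and $u=0$ on $\Omega_k\cap\{\dist(L/\eps,\Z+\frac12)\le\frac18\}$.
\end{lemma}
\begin{proof}
By \eqref{eq:moll}, \eqref{eq:L} and Lemma~\ref{lem:velocity}(i), $\gamma\le C(rR^{1/(d+1)}+k\sigma^2)$. This gives \eqref{eq:gamma}.

Let $\xi=(\eps/5-\dist(L,\eps\Z)-\gamma t)^+$, so that $\partial_t\xi+|b\cdot\nabla\xi|\le0$ in $\Omega_k$. The flux vanishes in $U_k\setminus\Omega_k$, and $f(u)\le1-u$. Hence
\[
\frac d{dt}\int_{\Omega_k}(1-u)\xi=\int_{\Omega_k}(1-u)\partial_t\xi-f(u)\,b\cdot\nabla\xi\le0 .
\]
The integral vanishes at $t=0$, since $k<N$. As $\gamma t^*=o(1)\eps$, the first claim follows. The second follows in the same way from $f(u)\le u$.
\end{proof}

\begin{prop}\label{prop:amplify}
Let $k_0$ be sufficiently large. If $t+R\le\min\{k^2R,T_0\}$, $Z(t)\ge R^{2d+1}$ and $Z(t+R)\le R$, then $Z(t+R)\ge2Z(t)$.
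\end{prop}
\begin{proof}
Put $Z^*=Z(t+R)$ and $\calM=vr^{d-1}\asymp kr^d/R$. We write $\calE$ for any quantity satisfying
\[
|\calE|\le\calM\bigl(o(1)Z^*+C\sigma R^{-3}\bigr).
\]
In particular, $O(kr^dZ^*)=\calE$.

\emph{Step 1: the entropy inequality.} Integrate \eqref{eq:EI} over $c\in(0,1)$. We use
$\int_0^1|u-c|\,dc=\frac12-f(u)$ and $6\int_0^uf=u-f(u)f'(u)$. For every $C^1$ function $\chi\ge0$ compactly supported in $(0,T_0)\times\R^d$, this gives
\begin{equation}\label{eq:ent}
\iint u\dv(\chi b)\le-\iint f(u)\bigl[3\partial_t\chi+2f'(u)\,b\cdot\nabla\chi-f'(u)\chi\dv b\bigr].
\end{equation}
We take $\chi=\theta\xi$. The function $\theta\ge0$ is smooth and compactly supported in the time interval $(t,t+R)$, with $\int\theta=1$, $\theta\le C/R$ and $|\theta'|\le C/R^2$. The spatial factor is
\[
\xi=\phi\,\Theta(L/\eps),
\]
with two choices of $\Theta$. The first is $\Theta\equiv1$, for which we set $n=0$. The second is a smooth $1$-periodic function with values in $[0,1]$, equal to $1$ on $[-\frac38,-\frac18]$ and to $0$ on $[\frac18,\frac38]$. For this choice we set $n=1$.

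By Lemma~\ref{lem:cores}, the functions $\delta u$, $f(u)$ and $J$ vanish at the points of $\Omega_k$ where $\Theta'(L/\eps)\ne0$. Also, $\int_0^{t+R}\int_{\Omega_k}f(u)\le Cr^{d+1}Z^*/v$. Therefore
\begin{equation}\label{eq:ent2}
\int\theta\int u\dv(\xi b)\le C\Bigl(\frac1{R^2}+\frac v{Rr}\Bigr)\frac{r^{d+1}Z^*}v\le\frac Ck\,\calM Z^* .
\end{equation}
At each time in $(t,t+R)$, we decompose the inner integral as
\[
\underbrace{\int_E\dv(\xi b_0)}_{A_1}+\underbrace{\int\delta u\,b_0\cdot\nabla\xi}_{A_2}+\underbrace{\int u\,\delta b\cdot\nabla\xi}_{A_3}+\underbrace{\int\xi\,(u\dv b-\one_E\dv b_0)}_{A_4}.
\]

\emph{Step 2: the terms $A_1$, $A_2$ and $A_4$.} Since $\xi$ vanishes outside $\Omega_k$, \eqref{eq:neutral} gives $|A_1|\le C\sigma r^d/\eps$. So $A_1=\calE$.

In $A_2$ the derivative of $\Theta$ does not contribute. Replace $b_0$ by $\tilde b$ and apply \eqref{eq:J}. Using $\tilde b=v(e_1+o(1))$ and $|D\tilde b||\nabla\phi|\le Ck/r=o(1)v/r^2$, we find
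\[
A_2=\int\Theta\,J\cdot\nabla(\tilde b\cdot\nabla\phi)+\calE=\calM\,r^{-d-1}\int_{\Omega_k}\Theta\,q\,\partial_1^2a(X)+\calE .
\]
Thus $A_2=\calM\Lambda+\calE$ for the first choice of $\Theta$, and $|A_2|\le C\calM Z^*+|\calE|$ for the second.

By \eqref{eq:loglip} and the identity $u^2-\one_E=\delta u-f(u)$,
\[
A_4=\int\xi f(u)+\int\xi\,\delta u\,(\Delta H*\one_E-1)+\int\xi\,u\,\Delta H*\delta u .
\]
After integration against $\theta$, the first term is at most $Cr^{d+1}Z^*/(Rv)=\calE$. In the second term, mollify $\Delta H*\one_E$ at scale $\sigma^2$, as in \eqref{eq:moll}, and use \eqref{eq:J}. The result is bounded by $C(r^{-1}+k)r^{d+1}Z^*+Ck\sigma^2r^d=\calE$. The third term is $\calE$ by Lemma~\ref{lem:velocity}(ii).

\emph{Step 3: the term $A_3$.} By Lemma~\ref{lem:velocity}(ii),
\begin{equation}\label{eq:lower}
\int|\delta b|\,|\nabla\phi|\le Cr^d(kZ^*+\sigma)=\calE .
\end{equation}
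Hence $A_3=\calE$ when $n=0$. When $n=1$, Lemma~\ref{lem:cores} shows that, in $\Omega_k$,
\[
u\,\Theta'(L/\eps)=\bigl(\Theta'\one_{\{\dist(\cdot,\Z)\le1/8\}}\bigr)(L/\eps).
\]
The periodic function on the right is smooth and has mean $-1$. We write it as $-1+\Xi'$, with $\Xi$ smooth and periodic. Then
\[
A_3=-\frac1\eps\int\phi\,\delta b\cdot\nabla L+\int\phi\,\delta b\cdot\nabla\bigl[\Xi(L/\eps)\bigr]+\calE .
\]
Integrate the second integral by parts. By \eqref{eq:loglip}, \eqref{eq:lower} and Lemma~\ref{lem:velocity}(ii), it equals
\[
\int\phi\,\Xi(L/\eps)\,\delta u+\calE=\int J\cdot\nabla\bigl[\phi\,\Xi(L/\eps)\bigr]+\calE .
\]
By \eqref{eq:gamma}, $|J\cdot\nabla L|/\eps\le Cq\gamma/(v\eps)\le Cq/r$. So the last integral is $O(r^dZ^*)=\calE$.

In the first integral we replace $\nabla L$ by $p$. By \eqref{eq:L}, the error is at most $CR\eps^{-1}r^{d+1}(kZ^*+\sigma)$. This is $\calE$, because $r^{d+1}/\eps\asymp k\calM$. For both choices of $\Theta$ we have thus shown that
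\[
A_3=n\,\frac{r^{d+1}}\eps\,I+\calE .
\]

\emph{Step 4: conclusion.} Insert these expressions into \eqref{eq:ent2} and divide by $\calM$. The two choices of $\Theta$ give, respectively,
\[
\int\theta\Lambda\le o(1)Z^*+C\sigma R^{-3},\qquad \int\theta I\le\frac Ck\bigl(Z^*+\sigma R^{-3}\bigr).
\]
By Lemma~\ref{lem:velocity}(iii) and the monotonicity of $Z$,
\[
cZ(t)\le c\int\theta Z\le o(1)Z^*+C\sigma R^{-3}.
\]
Finally, $\sigma R^{-3}=R^{10d-3}=o(1)Z(t)$. Hence $Z^*\ge2Z(t)$ when $k_0$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:proofB}
Part (i) is Proposition~\ref{prop:E}. For (ii), set
\[
t_k=\sum_{i\ge k}(2di+1)R_i .
\]
Fix $k_0$ so large that all the preceding statements hold and $t_k\le\min\{k^2R_k,T_0\}$ for $k\ge k_0$. We claim that $u^N$ satisfies
\begin{equation}\label{eq:cascade}
Z_k(t_k)>R_k\qquad\text{for }k_0\le k<N .
\end{equation}
We argue by downward induction on $k$, showing first that $Z_k(t_{k+1})\ge R_k^{2d+1}$. For $k=N-1$, the initial perturbation gives
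\[
Z_k(0)\ge c\,r_k^{-1}R_k^{-d}\,r_N\eps_N^d\ge c\,k^{-2d}R_k^{2d}\ge R_k^{2d+1}.
\]
For smaller $k$, the induction hypothesis and \eqref{eq:Zcompare} give $Z_k(t_{k+1})\ge cR_k^{d+1}\ge R_k^{2d+1}$.

Suppose now that $Z_k(t_k)\le R_k$. Then Proposition~\ref{prop:amplify} applies on each of the $2dk+1$ intervals of length $R_k$ that make up $[t_{k+1},t_k]$. It yields
\[
Z_k(t_k)\ge2^{2dk+1}R_k^{2d+1}=2R_k,
\]
a contradiction. This proves \eqref{eq:cascade}.

The data $u_0^N$ are bounded in $BV$ and converge to $\one_E$ in $L^1$. By Proposition~\ref{prop:exist}, a subsequence of $u^N$ converges in $C([0,T_0];L^1)$ to some $u$. The fields converge uniformly and their divergences converge in $L^1$. Hence $u$ is an entropy solution with initial datum $\one_E$.

For fixed $k$, the weights $\varpi_{ki}$ are bounded in $i$. Also, $\|J_0\|_{L^1}\to0$ as $N\to\infty$. Passing to the limit in \eqref{eq:cascade} therefore gives
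\[
\int_0^{t_k}\!\!\int u(1-u)\,dx\,dt>0\qquad\text{for every }k\ge k_0 .
\]
Since $t_k\to0$, the solution $u$ differs from $\one_E$ at arbitrarily small times.

Given $T>0$, take any $t_0\in((T-T_0)^+,T)$. The function $u((t-t_0)^+,\cdot)$ is an entropy solution on $[0,T]$ that leaves $\one_E$ exactly at time $t_0$. Different values of $t_0$ thus give different solutions. By Lemma~\ref{lem:chain}, all are gradient flow solutions. Undoing the normalisation places their supports in $[-\varrho,\varrho]^d$, with $\varrho$ as small as desired.\qed

\appendix

\section{Proof of Lemma~\ref{lem:test}}\label{app:test}
Let $g(X')=\exp(-1/(1-|X'|^2))$ for $|X'|<1$, and $g=0$ otherwise. Let $\zeta(S)=30\ell^{-5}S^2(\ell-S)^2$ on $[0,\ell]$, and $\zeta=0$ otherwise, so that $\int\zeta=1$. Put
\[
a(X)=\zeta(s(X))\,g(X').
\]
With $y=s(\ell-s)/\ell^2$, we compute for $0<s<\ell$ that
\begin{equation}\label{eq:a}
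a+\frac{\ell^2}{36}\partial_1^2a=\frac{30}\ell\Bigl[\Bigl(y-\frac16\Bigr)^2+\frac1{36}\Bigr]g\ge\frac5{6\ell}\,g .
\end{equation}

Let $\Delta'$ and $\Delta''$ be the Laplacians in $X'$ and $X''$, and let $\mathcal D=(\partial_1+\partial_2)^2+\Delta''$. Then $2\partial_1\partial_2=\mathcal D-\Delta$ and $\mathcal Da=\zeta(s)\Delta'g$. Consequently,
\begin{equation}\label{eq:psi}
2\partial_1\partial_2\psi(X)=a(X)+\int_0^\ell\zeta(S)\,\mathcal S(X+Se_1)\,dS,\qquad
\mathcal S(X)=\int_{\R^{d-1}}\Gamma(X-Y)\,\Delta'g(Y')\,dY',
\end{equation}
where $Y=(Y_2,Y')$ ranges over the plane $\{s=0\}$. The single layer potential $\mathcal S$ is continuous and does not depend on $\ell$.

Suppose that $s(X)=0$ and $g(X')=0$. Then $g$ vanishes to infinite order at $X'$, so we may integrate by parts. Since $\mathcal D\Gamma=2\partial_1\partial_2\Gamma$ away from the origin,
\[
\mathcal S(X)=\frac{2d}{|S^{d-1}|}\int\frac{(X_2-Y_2)^2}{|X-Y|^{d+2}}\,g(Y')\,dY'>0 .
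\]
By compactness, there are $c,\eta>0$ such that $\mathcal S\ge c$ whenever $|X'|\le2$, $|s(X)|\le\eta$ and $g(X')\le\eta$. For $\ell\le\eta$, the desired inequality at points of $\Omega$ with $g\le\eta$ follows from \eqref{eq:a} and \eqref{eq:psi}. At the other points of $\Omega$, its left-hand side is at least $5\eta/(6\ell)-C$. This exceeds $c$ when $\ell$ is small.\qed

\section{Proof of Proposition~\ref{prop:exist}}\label{app:exist}
Let $\Pi u=\max\{\one_\sK,\min\{u,\one_\sO\}\}$. For $n\ge1$, we construct $u^n$ successively on the intervals $[j/n,(j+1)/n]$. On each, $u^n$ is the Kru\v zkov solution \cite{Kr} of
\[
\partial_tu+\dv(f(u)b^n)=0,
\]
where $b^n$ is the radial mollification of $\nabla G*\Pi u^n(j/n)$ at scale $1/n$. These fields are smooth and supported in a fixed ball, and they have the modulus of continuity in \eqref{eq:loglip}. The functions $u^n$ take values in $[0,1]$ and have uniformly bounded supports. They are symmetric, by uniqueness for the local problem.

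\emph{Compactness.} We propagate a modulus of continuity, in the spirit of \cite{BJ}. For $0<\delta<\frac12$, let
\[
k_\delta(z)=\delta^{-d}(1+|z|/\delta)^{-d-2},\qquad D_\delta(v)=\iint|v(x)-v(y)|\,k_\delta(x-y)\,dx\,dy .
\]
By \eqref{eq:loglip},
\[
|b^n(x)-b^n(y)|\,|\nabla k_\delta(x-y)|\le C\log(1/\delta)\,k_\delta(x-y).
\]
Doubling of variables, with the source terms estimated as in Lemma~\ref{lem:mv}, gives
\[
\frac d{dt}D_\delta(u^n)\le C\log(1/\delta)\,D_\delta(u^n)+CD_\delta(\dv b^n).
\]
The distribution $\Delta G$ is a finite measure, and $\sK,\sO$ have finite perimeter. Hence, on the $j$-th interval,
\[
D_\delta(\dv b^n)\le CD_\delta\bigl(\Pi u^n(j/n)\bigr)\le CD_\delta\bigl(u^n(j/n)\bigr)+C\delta .
\]
Gr\"onwall's inequality now yields
\[
D_\delta(u^n(t))\le C(1+\|u_0\|_{BV})\,\delta^{1-C_0t},
\]
where $C_0$ depends only on $G$ and $d$. Set $T_0=\min\{1,1/(2C_0)\}$. On $[0,T_0]$, $u^n$ is then within $C\delta^{1/2}$ in $L^1$ of its convolution with $k_\delta/\|k_\delta\|_{L^1}$. By the equation, this convolution is Lipschitz in time with values in $L^1$, with constant $C/\delta$. The family is therefore precompact in $C([0,T_0];L^1)$. These bounds pass to the limit and are uniform for data bounded in $BV$.

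Along a subsequence, $u^n\to u$, the fields converge uniformly to $b=\nabla G*\Pi u$, and their divergences converge in $L^1$. So $u$ satisfies \eqref{eq:EI} with this field, and $b(t)\in\calB$ for all $t$.

\emph{Confinement.} It remains to show that $\Pi u=u$. Let $\chi_\eta(\bar x)$ take values in $[0,1]$, vanish for $|\bar x|\le\eta$, equal one for $|\bar x|\ge2\eta$, and satisfy $|\nabla\chi_\eta|\le C/\eta$. The integral of $|\nabla\chi_\eta|$ over a fixed bounded set is $O(\eta)$. Put $\xi=\chi_\eta\min\{1,P_\sO^+/\eta_0\}$. For small $\eta_0$, Lemma~\ref{lem:field}(ii) gives
\[
\frac d{dt}\int u\,\xi=\int f(u)\,b\cdot\nabla\xi\le C\eta .
\]
Letting $\eta_0\to0$ and then $\eta\to0$ shows that $u=0$ outside $\sO$. The same argument, applied to $1-u$ with $\xi=\chi_\eta\min\{1,P_\sK^-/\eta_0\}$, shows that $u=1$ in $\sK$. Thus $u(t)\in\calU$ and $b=\nabla G*u$.\qed

\end{document}
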